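\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\el}{\mathrm{el}}

\title{Uniform Asymptotics of the Robertson Model\\ for All Reaction Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Robertson model is a standard stiff problem from chemical kinetics. Baumgartner and Szmolyan proved that for $k_1,k_3\ll k_2$ its orbit converges to a singular orbit, whose type depends on which of four regions contains the rates. We remove the restriction on the rates and pass from orbits to solutions. From three one-parameter profiles we build an approximation whose relative error, taken over all concentrations and all times, lies between two absolute multiples of an explicit number $\eps$. This number tends to zero whenever the dimensionless rates leave every compact set, so every singular limit of the problem is covered. We also determine exactly when the elementary quasi-steady-state formula is uniformly accurate. Finally, we find the sharp distance to the singular orbit and the height of the plateau. Both contain a logarithmic factor which is missing from the earlier estimates.
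\end{abstract}

\noindent\textbf{Keywords:} Robertson model, multi-parameter singular perturbation, quasi-steady state, uniform error estimates.\\
\textbf{MSC:} 34E10, 34E13, 34E15, 92E20.

\section{Introduction}

The Robertson model \cite{Rob} is the mass-action system of the reactions
\[
X\xrightarrow{k_1}Y,\qquad Y+Y\xrightarrow{k_2}Y+Z,\qquad Y+Z\xrightarrow{k_3}X+Z,
\]
started from pure $X$ at concentration $c$. With the classical values
\begin{equation}\label{classical}
k_1=4\cdot10^{-2},\qquad k_2=3\cdot10^7,\qquad k_3=10^4,\qquad c=1,
\end{equation}
it is a familiar benchmark for stiff solvers \cite{HW}. The intermediate $Y$ rises quickly to a plateau and then decays over many decades of time. In this paper we describe the solution for arbitrary $k_1,k_2,c>0$ and $k_3\ge0$.

Measuring concentrations in units of $c$ and setting $\tau=k_2ct$, we obtain
\begin{equation}\label{rob}
x'=-ax+byz,\qquad y'=ax-y^2-byz,\qquad z'=y^2,\qquad (x,y,z)(0)=(1,0,0),
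\end{equation}
where
\[
(a,b):=\Big(\frac{k_1}{k_2c},\frac{k_3}{k_2}\Big)\in\Pi:=(0,\infty)\times[0,\infty).
\]
The qualitative behaviour is known, see \cite[Lemma 1.1]{BS}. We include the argument because we allow $b=0$.

\begin{lem}
The solution of \eqref{rob} is positive for $\tau>0$, satisfies $x+y+z=1$ and tends to $(0,0,1)$. Its orbit is a graph $y=\varphi(z)$, $0<z<1$.
\end{lem}
\begin{proof}
The sum is conserved and the non-negative orthant is forward invariant. Hence $x\ge e^{-a\tau}$ and $y'\ge ax-(1+b)y$, so $y>0$ and $z$ increases strictly. Since $\int_0^\infty y^2\,d\tau\le1$ and $y'$ is bounded, $y\to0$. The first equation then gives $x\to0$.
\end{proof}

The closest earlier work is that of Baumgartner and Szmolyan \cite{BS}. They combine Fenichel theory \cite{Fen} with blow-ups \cite{KS} in phase space and in parameter space. Their main result, Theorem 1.5 of \cite{BS}, divides a small neighbourhood of $(a,b)=(0,0)$ into four regions $B_{11},B_{12},B_2,B_3$. In each region it gives convergence of the orbit to a singular orbit in Hausdorff distance. Parameter blow-up has since been applied to flame fronts \cite{Jel}, and double limits in general are surveyed in \cite{Kue}. We know of no stronger result on \eqref{rob}. The theorem of \cite{BS} leaves open what happens outside that neighbourhood, how accurately the solution is described as a function of time, and what the true size of the error is.

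Several of our tools come from the study of other mechanisms. Composite approximations and the quasi-steady-state approximation are classical \cite{SS}, as is convergence on unbounded time intervals for one small parameter \cite{Hop}. Calder and Siegel \cite{CS1,CS2} studied the Michaelis--Menten and Lindemann mechanisms through the scalar orbit equation, with isoclines as barriers. For the Michaelis--Menten mechanism, Eilertsen, Schnell and Walcher \cite{ESW} used differential inequalities to estimate the time at which the solution crosses the nullcline. They found an initial depletion of order $\eps\log(1/\eps)$, and the logarithm in Theorem \ref{thm:orbit} has the same origin.

Throughout, $f_1\lesssim f_2$ and $f_1=O(f_2)$ refer to \emph{absolute} constants, independent of $a$, $b$ and all variables. We write $f_1\asymp f_2$ if $f_1\lesssim f_2\lesssim f_1$. ``Small'' means below a suitable absolute constant. Put
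\[
A=a(1-z),\qquad L=a+bz,\qquad F(y,z)=A-Ly-y^2,
\]
so that $y'=F(y,z)$ and $\varphi^2\varphi'=F(\varphi,z)$. The $y$-nullcline is the graph of
\[
h(z)=\tfrac12(\lambda-L),\qquad\text{where }\lambda=\sqrt{L^2+4A}.
\]

Let $\psi$ be a positive, piecewise continuous function on $(0,1)$ such that $\psi^{-2}$ is integrable at $0$ but not at $1$. It determines an approximate solution by two quadratures:
\[
\int_0^{\tilde z(\tau)}\frac{dz}{\psi(z)^2}=\tau,\qquad \tilde y=\psi(\tilde z),\qquad
\tilde x(\tau)=e^{-a\tau}+b\int_0^\tau e^{-a(\tau-\tau_1)}\tilde y\tilde z\,d\tau_1 .
\]
For $\psi=\varphi$ this is the exact solution. The concentrations range over many orders of magnitude, so we use the uniform relative error
\[
\Err(\psi):=\sup_{\tau>0}\max\Big\{\Big|\log\frac{\tilde x}{x}\Big|,\ \Big|\log\frac{\tilde y}{y}\Big|,\ \Big|\log\frac{\tilde z}{z}\Big|,\ \Big|\log\frac{1-\tilde z}{1-z}\Big|\Big\}.
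\]

We need three profiles $Y_b(Z)$, $V_\beta(Z)$ and $\Omega_\nu(w)$. Each is a positive function on $(0,\infty)$ and depends on a single parameter, $b\ge0$, $\beta\ge0$ or $\nu\in(0,1]$. They are defined by
\begin{align}
Y^2Y'&=1-Y^2-bZY,& Y(0)&=0,\label{Y}\\
V^2V'&=1-V-\beta ZV,& V(0)&=0,\label{V}\\
\nu\,\Omega^2\Omega'&=(\Omega-w)(\Omega+w+1)(1+2w),& w\le\Omega&\le\tfrac43w,\label{Om}
\end{align}
see Lemmas \ref{lem:YV} and \ref{lem:Om}. Divide $\Pi$ into $G_1=\{a^2(1+b)\le1\}$ and $G_2=\Pi\setminus G_1$, and set
\begin{equation}\label{Psi}
\Psi(z):=\begin{cases}
\sqrt A\;Y_b\big(z/\sqrt A\big), & z\le\frac12,\ (a,b)\in G_1,\\[2pt]
(1-z)\,V_{b/a^2}(az), & z\le\frac12,\ (a,b)\in G_2,\\[2pt]
(a+b)\,\Omega_{a/(a+b)}\big(h(z)/(a+b)\big), & z>\frac12.
\end{cases}
\end{equation}
Our main result is the following.

\begin{thm}\label{thm:main}
For all $(a,b)\in\Pi$,
\[
\Err(\Psi)\asymp\eps:=\begin{cases}\sqrt a\,(1+b)^{-1/4}&\text{in }G_1,\\ (a^2+b)^{-1/2}&\text{in }G_2.\end{cases}
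\]
Moreover, $\eps\to0$ if and only if $(a,b)$ leaves every compact subset of $\Pi$.
\end{thm}

\begin{rem}
The neighbourhood treated in \cite{BS} lies in $G_1$, and there $\eps\asymp\sqrt a$. Thus one formula serves all four regions, with an error that does not depend on the relative size of $a$ and $b$. Relative errors in $y$, $z$ and $1-z$ are unchanged by the rescalings that define the blow-up charts of \cite{BS}, so the estimate is not tied to a chart. The theorem also covers $k_3\ge k_2$ and $k_1\ge k_2c$.
\end{rem}

Next we ask when the profiles can be replaced by elementary objects. This is decided by
\[
\eta(z):=\frac{h\,(a+bh)}{\lambda^2},\qquad \kappa(z):=\frac h\lambda,\qquad \mu:=\sup_{0\le z<1}\eta(z).
\]
The subscript $0$ on $\eta,\kappa,\lambda$ denotes the value at $z=0$, and $p:=h(0)$. Lemma \ref{lem:par} will show that
\begin{equation}\label{orders}
\begin{aligned}
&\eta_0\asymp\sqrt a+b,\qquad \mu\asymp\sqrt a+b+\frac a{a+b}&&\text{for }a\le1,\\
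&\eta_0\asymp\mu\asymp\frac{a+b}{a^2}&&\text{for }a\ge1 .
\end{aligned}
\end{equation}
Let $\gamma$ be the closure of the orbit in the coordinates $(y/p,z)$. Let $\gamma_0$ be the singular orbit formed by the fibre $[0,1]\times\{0\}$ and the nullcline $\{(h(z)/p,z):0\le z\le1\}$. We write $d_H$ for the Euclidean Hausdorff distance and $y^{\max}$ for the maximum of $y$.

\begin{thm}\label{thm:orbit}
For all $(a,b)\in\Pi$,
\[
d_H(\gamma,\gamma_0)\asymp1-y^{\max}/p\asymp\min\{1,\ \eta_0\log(2+1/\eta_0)\}.
\]
If $\eta_0$ is small and $\Lambda:=\log(1/\eta_0)$, then
\begin{align}
d_H(\gamma,\gamma_0)&=\sqrt{1+\vartheta^2}\;\eta_0\Lambda+O(\eta_0),\label{dH}\\
y^{\max}/p&=1-\eta_0(\Lambda-K)+O(\eta_0^2\Lambda^2),\label{ymax}
\end{align}
where
\[
\vartheta=\frac{(2-p)a}{a+bp}\in(0,2),\qquad K=\log(1-\kappa_0)+\int_0^1\frac{(1+q)\,dq}{1-\kappa_0+\kappa_0q}.
\]
\end{thm}

\begin{rem}\label{rem:log}
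For small $a$ and $b$ we have $p=\sqrt a\,(1+O(\sqrt a))$ and $4\eta_0=(\sqrt a+b)(1+O(\sqrt a))$. Hence
\[
y^{\max}=\sqrt a\,\Big(1-\frac{\sqrt a+b}{4}\log\frac1{\sqrt a+b}+O(\sqrt a+b)\Big).
\]
The remainders for $y^{\max}-\sqrt a$ stated in \cite[Section 6]{BS} are $O(a)$ in $B_{11},B_{12},B_2$ and $O(\sqrt a\,b)$ in $B_3$, for $c=1$. They are therefore too small by a logarithmic factor. The same applies to the bound $O(r)$, $r=\sqrt a$, in \cite[Theorem 3.2]{BS}. Indeed, in $B_2$ we have $b\asymp r$, and the singular orbit and coordinates used there differ from ours by $O(r)$. So that Hausdorff distance is of exact order $r\log(1/r)$. The convergence statements of \cite{BS} are not affected. For the rates \eqref{classical}, formula \eqref{ymax} without its remainder gives $3.6487\cdot10^{-5}$, whereas $\sqrt a=3.6515\cdot10^{-5}$.
\end{rem}

The elementary approximation multiplies the quasi-steady state $h$ by the solution
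\begin{equation}\label{theta}
\theta(\sigma)=1-\frac1{\kappa_0+(1-\kappa_0)e^\sigma}\qquad\text{of}\qquad \frac{d\theta}{d\sigma}=(1-\theta)(1-\kappa_0+\kappa_0\theta),\quad\theta(0)=0,
\end{equation}
which describes the layer problem. Define
\begin{equation}\label{el}
\Psi_\el(z):=\theta(\varsigma)h(z),\qquad\text{where}\quad\int_0^\varsigma\theta^2\,d\sigma=\lambda_0\int_0^z\frac{dz_1}{h(z_1)^2}.
\end{equation}
Along the associated approximate solution, $\varsigma=\lambda_0\tau$. Both integrals are elementary; the second has a rational integrand in the variable $h$.

\begin{thm}\label{thm:el}
For all $(a,b)\in\Pi$ we have $\min\{1,\Err(\Psi_\el)\}\asymp\min\{1,\mu\}$.
\end{thm}

By \eqref{orders}, the elementary formula is uniformly accurate in precisely two situations. One is $k_1/c\ll k_3\ll k_2$, which contains \eqref{classical}. The other is $k_1\gg c\,(k_2+\sqrt{k_2k_3})$.

All proofs use the ratio $y/h(z)$, whose equation admits estimates that are uniform over $\Pi$. Section \ref{sec:par} collects the facts about the parameters, and Section \ref{sec:all} proves the uniform estimates. Sections \ref{sec:G} and \ref{sec:eq} treat the two halves of \eqref{Psi} and complete the proof of Theorem \ref{thm:main}. Theorems \ref{thm:orbit} and \ref{thm:el} are proved in Section \ref{sec:sf}.

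\section{Structure of Parameter Space}\label{sec:par}

Put $g=h+L$. Then
\[
F=(h-y)(y+g),\qquad hg=A,\qquad \lambda=h+g,\qquad 1-2\kappa=L/\lambda,\qquad h'=-\frac{a+bh}{\lambda}.
\]
In particular $0<\kappa<\frac12$, and $h$ decreases from $p$ to $0$. Also $p^2=a(1-p)$, so $p\lambda_0=a(2-p)$. Let $s=\log(p/h)$ and $m=bh/(a+bh)\in[0,1)$. From $dz/ds=h\lambda/(a+bh)$ and $\lambda=2h+a+bz$ we get
\begin{equation}\label{logder}
\frac{d\log\lambda}{ds}=m-2\kappa,\qquad\frac{d\log\kappa}{ds}=-(1+m-2\kappa),\qquad\frac{d\log\eta}{ds}=-(1+3m-4\kappa).
\end{equation}
Hence $\kappa$, $\eta\lambda$ and $\eta h=\kappa^2(a+bh)$ are decreasing. We will often use
\begin{equation}\label{split}
\eta=\frac{ah}{\lambda^2}+b\kappa^2\le\kappa(1-2\kappa)+b\kappa^2 .
\end{equation}
For $z\ge\frac12$ we have $L\ge(a+b)/2$, so $h\le A/L\le a/(a+b)$. Since $\lambda\ge L$ and $\lambda\ge a+2h$, this gives
\begin{equation}\label{late}
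bh\le a,\qquad\eta\le\frac{2ah}{\lambda^2}\le\min\Big\{\frac14,\frac{8a^2}{(a+b)^3}\Big\}\qquad(z\ge\tfrac12).
\end{equation}
For $\frac14\le z\le\frac34$ we have $g\asymp\lambda\asymp\sqrt a+a+b$ and $h\asymp a/\lambda$. Therefore
\begin{equation}\label{middle}
\frac g{h^2}\asymp\frac\lambda{h^2}\asymp\frac1\delta\quad\text{on }[\tfrac14,\tfrac34],\qquad\eta(\tfrac12)\lesssim\delta,\qquad\text{where }\delta:=\frac{a^2}{(\sqrt a+a+b)^3}.
\end{equation}

\begin{lem}\label{lem:par}
\begin{enumerate}
\item[(i)] We have $\eps\le1$. A subset of $\Pi$ has compact closure in $\Pi$ if and only if $\eps$ is bounded away from zero on it.
\item[(ii)] $\delta\le\sqrt a$ and $\delta\lesssim\eps$.
\item[(iii)] The relations \eqref{orders} hold.
\end{enumerate}
\end{lem}
\begin{proof}
(i) In $G_1$ we have $a\le1$, and in $G_2$ we have $a^2+b>(1+b)^{-1}+b\ge1$. So $\eps\le1$. Suppose $\eps\ge\eps_0>0$. In $G_1$ this forces $\eps_0^2\le a\le1$ and $1+b\le\eps_0^{-4}$. In $G_2$ it forces $a^2+b\le\eps_0^{-2}$, while $a^2>(1+b)^{-1}$. The converse holds because both expressions for $\eps$ are positive and continuous on $\Pi$.

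(ii) The number $\delta$ is bounded by each of $\sqrt a$, $a^2/b^3$ and $1/(a+b)$. In $G_1$ use the first bound for $b\le1$ and the second for $b>1$. In $G_2$ either $b\ge1$ or $a^2>\frac12$. Thus $a^2+b\lesssim(a+b)^2$, and the third bound applies.

(iii) We have $p\asymp\min\{1,\sqrt a\}$ and $\lambda_0\asymp a+\sqrt a$, which gives the order of $\eta_0$. The term $b\kappa^2$ in \eqref{split} is at most $\eta_0$. For $a\ge1$ the other term is at most $1/a\lesssim\eta_0$.

Let $a\le1$. For $z\le\frac12$ we have $\lambda^2\ge2a$, so $ah/\lambda^2\le\sqrt a/2$. For $z\ge\frac12$ we have $\lambda^2\ge4h(a+b)$, so $ah/\lambda^2\le a/(4(a+b))$. This proves the upper bound for $\mu$. If $a+b\le p$, then $\eta\ge a/(9(a+b))$ at the point where $h=a+b$. Otherwise $a/(a+b)\lesssim\sqrt a\lesssim\eta_0$. This proves the lower bound.
\end{proof}

\section{Analysis Common to All Regions}\label{sec:all}

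\subsection{The distance from the nullcline}

Let $R=y/h(z)$, and introduce a new time $\sigma\in[0,\infty)$ by $d\sigma=\lambda\,d\tau$. Then \eqref{rob} becomes
\begin{equation}\label{R}
\frac{dR}{d\sigma}=(1-R)(1-\kappa+\kappa R)+\eta R^3,\qquad\frac{ds}{d\sigma}=\eta R^2,\qquad R(0)=s(0)=0.
\end{equation}
The first term equals $(1-R)-\kappa(1-R)^2$, so it is at most $1-R$. The solution increases while $R\le1$ and can cross $R=1$ only upwards. It does cross, because $y'$ has the sign of $1-R$ and $y\to0$. We mark values at the crossing by a star, so that $y^{\max}=h(z_*)=pe^{-s_*}$. Since $F\le a$, we also have
\begin{equation}\label{cube}
\varphi^3\le3az,\qquad\text{and}\qquad\varphi^3/z\to3a\quad\text{as }z\to0 .
\end{equation}

\begin{lem}\label{lem:apriori}
Let $\hat\eta=\min\{1,\eta\}$. For all $(a,b)\in\Pi$:
\begin{enumerate}
\item[(i)] $R\lesssim1$ and $\eta R^3\lesssim\hat\eta$;
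\item[(ii)] $|d(1/\eta)/d\sigma|\lesssim1$ and $-e^{-\sigma/2}\le R-1\lesssim\hat\eta$;
\item[(iii)] $\varphi\asymp\min\{h,(az)^{1/3}\}$;
\item[(iv)] $|z(1-z)\varphi'/\varphi|\lesssim1$;
\item[(v)] the set $\{\sigma:R>\frac43\}$ has measure $O(1)$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $z(a+bh)=a-ah-h^2\le a$ and $h\lambda\ge A$. With \eqref{cube} this gives
\[
\eta R^3=\frac{\varphi^3(a+bh)}{h^2\lambda^2}\le\frac3{(1-z)^2}.
\]
So for $z\le\frac12$ we get $\eta R^3\le12$, and then $R\le13$ by \eqref{R}. For $z\ge\frac12$ we know that $\eta\le\frac14$, and it remains to bound $R$ there.

If $b\le\frac13$, then $\eta\le\kappa-\frac53\kappa^2$ by \eqref{split}. At $R=\frac43$ this yields
\begin{equation}\label{barrier}
(1-R)(1-\kappa+\kappa R)+\eta R^3\le\tfrac1{27}\big(-9+61\kappa-\tfrac{320}3\kappa^2\big)<0,
\end{equation}
because $61^2<3840$. Hence $R\le\frac43$ for all times.

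Let $b>\frac13$. If $8a^2/(a+b)^3<12/13^3$, then \eqref{late} shows that $R$ cannot cross $13$ in $z\ge\frac12$. Otherwise $(a+b)^3\lesssim a^2$, which forces $a\asymp1$ and $b\lesssim1$. In that case $R\le(1-z)/h=g/a\lesssim1$.

(ii) By \eqref{logder} and \eqref{R}, $d(1/\eta)/d\sigma=(1+3m-4\kappa)R^2=O(1)$. Thus $1/\hat\eta\ge1$ is Lipschitz in $\sigma$, and
\begin{equation}\label{temp}
\hat\eta(\sigma_1)\lesssim(1+|\sigma-\sigma_1|)\,\hat\eta(\sigma)\qquad\text{for all }\sigma,\sigma_1\ge0 .
\end{equation}
Integrating $d(R-1)/d\sigma\le-(R-1)+O(\hat\eta)$ and using \eqref{temp} gives the upper bound. The lower bound holds because $dR/d\sigma\ge(1-R)/2$ while $R\le1$.

(iii) The upper bound follows from (i) and \eqref{cube}. If $R\le\frac12$ at $z$, then $R\le\frac12$ on $[0,z]$. There $F\ge A/2$, and so $\varphi^3\ge\frac34az$. If $R>\frac12$, then $\varphi>h/2$.

(iv) On $(0,z_*]$ the function $\varphi$ increases, so $F(\varphi(z),z)$ is non-negative and decreasing. Hence $0\le zF\le\varphi^3/3$, that is, $0\le z\varphi'/\varphi\le\frac13$. For $z\ge z_*$, part (ii) gives
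\[
\Big|\frac{d\log\varphi}{ds}\Big|=\frac{(R-1)(1-\kappa+\kappa R)}{\eta R^3}\lesssim1,\qquad\text{and also}\qquad z(1-z)\frac{ds}{dz}=\frac{z(1-z)(a+bh)}{h\lambda}\le1 .
\]

(v) The set is empty for $b\le\frac13$, so let $b>\frac13$. On this set $\eta\gtrsim1$ by (ii). Since $\eta\le\sqrt{3b\kappa^2}+b\kappa^2$, we have $(b\kappa^2)^{-1}\lesssim1$ there. On the other hand, $m\eta=b\kappa^2$, and so for all $\sigma$
\[
\frac{d}{d\sigma}(b\kappa^2)^{-1}=\frac{2(1+m-2\kappa)\eta R^2}{b\kappa^2}\ge2R^2 .
\]
Thus a positive increasing function stays $O(1)$ on the set and grows there at rate at least $2$. This bounds the measure.
\end{proof}

\subsection{Stability of the orbit}

For a positive $C^1$ function $\psi$ we define the residual and the deviation by
\[
\rho=\psi^2\psi'-F(\psi,z),\qquad u=(\psi/\varphi)^3-1 .
\]
Let $\omega$ be a primitive of $A/\varphi^3$ on $(0,1)$.

\begin{lem}\label{lem:stab}
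Suppose $|\rho|\le dA$ on an interval $[z_1,z_2)\subset(0,1)$, and that $d+|u(z_1)|$ is small. Then on this interval
\[
|u(z)|\lesssim|u(z_1)|\,e^{-(\omega(z)-\omega(z_1))/4}+d .
\]
If $|\rho|\le dA$ on $(0,z_2)$ with $d$ small, and $\psi^3/z\to3a$ as $z\to0$, then $|u|\lesssim d$ on $(0,z_2)$.
\end{lem}
\begin{proof}
Put $q=\psi/\varphi$. Then $du/dz=3\varphi^{-3}\big(F(\psi,z)-q^3F(\varphi,z)+\rho\big)$, and
\[
F(\psi,z)-q^3F(\varphi,z)=-u\Big(A-L\varphi\,\frac{q+q^2}{1+q+q^2}-\varphi^2\frac{q^2}{1+q+q^2}\Big).
\]
Since $Lh+h^2=A$ and $R\lesssim1$, we obtain for $|u|\le\frac12$
\[
\frac{du}{d\omega}=-\big(D+O(|u|)\big)u+\frac{3\rho}A,\qquad D=\frac{Lh}A\,(3-2R)+\frac{h^2}A\,(3-R^2).
\]
Here $|D|\lesssim1$ everywhere, and $D\ge\frac13$ where $R\le\frac43$. As $d\omega/d\sigma=(1-\kappa)/R$, Lemma \ref{lem:apriori}(v) shows that $\{R>\frac43\}$ has $\omega$-measure $O(1)$.

Consequently, as long as $|u|$ stays below a suitable absolute constant, the integral of $D+O(|u|)$ over any interval $[\omega_1,\omega_2]$ is at least $(\omega_2-\omega_1)/4-O(1)$. Variation of constants gives the stated bound. If $d+|u(z_1)|$ is small enough, this bound prevents $|u|$ from reaching that constant, so it holds on the whole interval. For the last assertion let $z_1\to0$ and use \eqref{cube}.
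\end{proof}

\subsection{From orbits to solutions}

\begin{lem}\label{lem:time}
Let $\psi$ be as in the definition of $\Err$, and put $\Delta=|\log(\psi/\varphi)|$.
\begin{enumerate}
\item[(i)] $\sup\Delta\lesssim\Err(\psi)$.
\item[(ii)] Let $\Delta\le d$ on $(0,1)$, with $d$ small. If $a+b<\sqrt a/2$, assume in addition that
\begin{equation}\label{extra}
\Delta\le d\,(a+b)\Big(\frac1{\sqrt a}+\frac\eta a\Big)\qquad\text{on }[\tfrac34,1).
\end{equation}
Then $\Err(\psi)\lesssim d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\xi=\log(z/(1-z))$, $T(z)=\int_0^z\varphi^{-2}$ and $M=dT/d\xi=z(1-z)/\varphi^2$. By Lemma \ref{lem:apriori}(iv), the functions $\log z$, $\log(1-z)$, $\log\varphi$ and $\log M$ are Lipschitz in $\xi$ with absolute constants. Write $\xi$ and $\tilde\xi$ for the values belonging to $z(\tau)$ and $\tilde z(\tau)$.

(i) We have $|\xi-\tilde\xi|\le2\Err(\psi)$. Hence $\Delta(\tilde z)\le|\log(\tilde y/y)|+O(|\xi-\tilde\xi|)\lesssim\Err(\psi)$.

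(ii) We claim that
\begin{equation}\label{claim}
\int_0^z\Delta\,dT\lesssim d\,M(z)\qquad(0<z<1).
\end{equation}
By Lemma \ref{lem:apriori}(iii), $\varphi^{-2}\asymp h^{-2}+(az)^{-2/3}$. Since $h$ decreases, $T\lesssim z/\varphi^2$. This proves \eqref{claim} for $z\le\frac34$.

Now let $z\ge\frac34$. Here $\varphi\asymp h$, because $h^3\le h^2\le a$. With the increasing function $N=L/h$ we therefore have
\[
M\asymp\frac{1-z}{h^2}=\frac{1+N}a .
\]
In particular $M(\frac34)\lesssim M(z)$, so only the integral over $[\frac34,z]$ remains to be estimated.

The equation for $h$ gives $N^2(1-z)=L^2(1+N)/a$. Thus $N\sqrt{1-z}$ is increasing and at least $L/\sqrt a$. These two facts imply
\[
\int_{3/4}^z\frac{N(z_1)\,dz_1}{1-z_1}\le2N(z),\qquad \log\frac1{1-z}\le2\log\frac{N\sqrt a}L\lesssim N+\ell,
\]
where $\ell:=1+\max\{0,\log(\sqrt a/(a+b))\}$. Since $dT\asymp(1+N)\,dz/A$, we conclude that
\[
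T(z)-T(\tfrac34)\lesssim\ell\,M(z).
\]
If $a+b\ge\sqrt a/2$, then $\ell\lesssim1$ and \eqref{claim} follows. Otherwise $(a+b)\ell\lesssim\sqrt a$, which takes care of the first term in \eqref{extra}. For the second term we use \eqref{late}, $|dz/dh|\le\lambda/a$ and $\lambda\ge2h$:
\[
\int_{3/4}^z\eta\,dT\lesssim\int_{h(z)}^\infty\frac{dh}{h^2}=\frac1{h(z)}\lesssim\frac{a}{a+b}\,M(z).
\]
This proves \eqref{claim}.

By \eqref{claim} and the definition of $\tilde z$, we have $|T(\tilde z)-T(z)|=|T(\tilde z)-\tau|\lesssim d\,M(\tilde z)$. The derivative $dT/d\xi$ is comparable to $M(\tilde z)$ within distance $1$ of $\tilde\xi$. As $d$ is small, it follows that $|\xi-\tilde\xi|\lesssim d$. This bounds the relative errors in $z$, $1-z$ and $y$. The bound for $x$ follows because the formula for $\tilde x$ has a positive kernel.
\end{proof}

\section{Analysis in Regions $G_1$ and $G_2$}\label{sec:G}

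In this section we treat the first half $z\le\frac12$ of the reaction. We understand $Y_b$ as the orbit through the origin of the planar vector field $(1-Y^2-bZY,\;Y^2)$ in the $(Y,Z)$-plane, and likewise $V_\beta$. Both orbits lie in the strip of heights $[0,1]$, and $Z$ increases along them. Moreover $Z\to\infty$, since for bounded $Z$ the height would eventually stay above a positive constant. Hence both orbits are graphs over $(0,\infty)$.

\begin{lem}\label{lem:YV}
Let $U=Y_\beta$ or $U=V_\beta$ with $\beta\ge0$, and put $J=ZU'/U$. Then
\[
U\asymp\min\Big\{Z^{1/3},\frac1{1+\beta Z}\Big\}\lesssim(1+\beta)^{-1/4},\qquad|J|\lesssim1 .
\]
\end{lem}
\begin{proof}
Both planar systems are regular limits of \eqref{rob}. For the first, take $b=\beta$, substitute $(y,z)=\sqrt a\,(Y,Z)$, use the time $\sqrt a\,\tau$, and let $a\to0$. For the second, take $b=\beta a^2$, substitute $(y,z)=(V,Z/a)$, use the time $a\tau$, and let $a\to\infty$.

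By continuous dependence on parameters, the rescaled graphs $\varphi$ converge to $U$ in $C^1_{\rm loc}(0,\infty)$. The rescaled nullclines converge to the positive root $H$ of $H^2+\beta ZH=1$ and to $1/(1+\beta Z)$, respectively, and $H\asymp1/(1+\beta Z)$. The constants in Lemma \ref{lem:apriori}(iii),(iv) are absolute, so these estimates pass to the limit. Finally, $\min\{1,Z^{1/3},1/(\beta Z)\}\le\min\{1,\beta^{-1/4}\}$.
\end{proof}

\begin{lem}\label{lem:res}
For all $(a,b)\in\Pi$, the residual of $\Psi$ satisfies $|\rho|\lesssim\eps A$ on $(0,\frac12]$. Moreover, there is $z_1\in(0,\frac12]$ with $\int_0^{z_1}\rho\,dz\gtrsim\eps az_1$.
\end{lem}
\begin{proof}
\emph{Region $G_1$.} Here $\Psi=\sqrt A\,Y_b(Z)$ with $Z=z/\sqrt A$, so
\[
\Psi'=Y_b'(Z)-\frac{\Psi\,(1-J)}{2(1-z)} .
\]
By \eqref{Y}, $\Psi^2Y_b'=A-\Psi^2-bz\Psi=F(\Psi,z)+a\Psi$. Hence
\begin{equation}\label{res1}
\frac\rho A=\frac\Psi{1-z}\Big[1-\tfrac12Y_b^2(1-J)\Big].
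\end{equation}
Lemma \ref{lem:YV} gives $|\rho|/A\lesssim\sqrt a\,(1+b)^{-1/4}=\eps$.

Put $Z_1=\alpha(1+b)^{-3/4}$, with a small absolute constant $\alpha>0$. For $Z\le Z_1$ we have $Y_b\asymp Z^{1/3}\le\alpha^{1/3}$, and the bracket in \eqref{res1} is at least $\frac12$. Let $z_1=\sqrt a\,Z_1/2\le\frac12$. On $(0,z_1]$ we have $Z\le Z_1$, and so $\rho\gtrsim a\sqrt a\,(z/\sqrt a)^{1/3}$. The mean of $\rho$ over this interval is therefore $\gtrsim a\sqrt a\,Z_1^{1/3}\asymp a\eps$.

\emph{Region $G_2$.} Write $\beta=b/a^2$, $Z=az$ and $V=V_\beta(Z)$. By \eqref{V}, $aV^2V'=a-LV$. Therefore
\[
\rho=(1-z)\big[\big((1-z)^2-1\big)aV^2V'+(1-z)V^2(1-V)\big].
\]
Using $azV'=JV$, this becomes
\begin{equation}\label{res2}
\frac\rho A=\frac{V^2}a\Big[(1-z)(1-V)-(2-z)VJ\Big].
\end{equation}
Lemma \ref{lem:YV} gives $|\rho|/A\lesssim a^{-1}(1+\beta)^{-1/2}=\eps$.

Put $Z_1=\alpha(1+\beta)^{-3/4}$ and $z_1=Z_1/a=\alpha\sqrt a\,(a^2+b)^{-3/4}\le\alpha\eps\le\alpha$. On $(0,z_1]$ we have $V\asymp Z^{1/3}\le\alpha^{1/3}$, and the bracket in \eqref{res2} is at least $\frac12$ for small $\alpha$. The mean of $\rho$ is then $\gtrsim Z_1^{2/3}\asymp a\eps$.
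\end{proof}

\section{Analysis near the Equilibrium}\label{sec:eq}

For $z>\frac12$ the two regions can be treated together. Equation \eqref{Om} is the equation found in \cite[Section 4.1]{BS} on the blow-up sphere of region $B_{11}$, written in different coordinates. The invariant strip in the next proof takes the place of the trapping region used there.

\begin{lem}\label{lem:Om}
For each $\nu\in(0,1]$, problem \eqref{Om} has exactly one solution on $(0,\infty)$. The ratio $P=\Omega_\nu/w$ satisfies
\[
0\le P-1\le4\bar\eta,\qquad\bar\eta:=\frac{\nu w}{(1+2w)^2}.
\]
\end{lem}
\begin{proof}
Put $\bar\kappa=w/(1+2w)$ and $\bar s=-\log w$. Then \eqref{Om} reads
\[
\frac{dP}{d\bar s}=P+\frac{(1-P)(1-\bar\kappa+\bar\kappa P)}{\bar\eta P^2},\qquad\bar\eta=\nu\bar\kappa(1-2\bar\kappa)\le\tfrac18 .
\]
The right-hand side is positive at $P=1$. It is negative at $P=\frac43$ by the computation \eqref{barrier}. So the strip $1\le P\le\frac43$ is forward invariant. Since $|d\bar\eta/d\bar s|\le\bar\eta$, the function $q=(P-1)/\bar\eta$ satisfies in the strip
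\[
\bar\eta\,\frac{dq}{d\bar s}\le\frac43-\frac9{16}q+\frac18q .
\]
Hence the solution with $P=1$ at $\bar s=-n$ satisfies $q\le4$ for $\bar s\ge-n$. By the Arzel\`a--Ascoli theorem, a subsequence converges as $n\to\infty$ to a solution with the required bounds.

For uniqueness, write $d\log P/d\bar s=1+Q(P)/\bar\eta$ with $Q(P)=(1-P)(1-\bar\kappa+\bar\kappa P)/P^3$. In the strip,
\[
P^4\,\partial_PQ=-3(1-\bar\kappa)+2(1-2\bar\kappa)P+\bar\kappa P^2\le-\tfrac13 .
\]
So for two solutions, $|\log(P_1/P_2)|$ decays at a uniform exponential rate in $\bar s$. As it is bounded on the whole line, it vanishes.
\end{proof}

\begin{lem}\label{lem:late}
If $\eps$ is small, then $|\log(\Psi/\varphi)|\lesssim\eps$ on $(\frac12,1)$, and $|\log(\Psi/\varphi)|\lesssim a+b$ on $[\frac34,1)$.
\end{lem}
\begin{proof}
With $w=h/(a+b)$ and $\nu=a/(a+b)$ we have
\[
\Psi=hP,\qquad\bar\eta=\frac{ah}{(a+b+2h)^2}\le\frac{ah}{\lambda^2}\le\eta .
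\]
Equation \eqref{Om} and $h'=-(a+bh)/\lambda$ give
\[
\Psi^2\Psi'=-(\Psi-h)(\Psi+h+a+b)\,\frac{a+b+2h}\lambda\,\frac{a+bh}a .
\]
Put $j=bh/a$, which is at most $1$ by \eqref{late}. Since $hg=A$, we have $a+b=L+b(1-z)=L+gj$. Therefore
\[
\rho=(\Psi-h)(\Psi+g)\Big[1-\Big(1+\frac{gj}{\Psi+g}\Big)\Big(1+\frac{gj}\lambda\Big)(1+j)\Big].
\]
The bracket is $O(j)$, and $\Psi+g\lesssim g$. By Lemma \ref{lem:Om}, the monotonicity of $\kappa$, and \eqref{middle},
\[
\frac{|\rho|}A\lesssim(P-1)j\lesssim b\kappa^2\le\min\{b,\eta(\tfrac12)\}\lesssim\min\{b,\delta\}.
\]

Since $\varphi\lesssim h$, \eqref{middle} shows that $d\sigma/dz=\lambda/\varphi^2$ and $d\omega/dz=A/\varphi^3$ are both $\gtrsim1/\delta$ on $[\frac14,\frac34]$. In particular $\sigma\gtrsim1/\delta$ at $z=\frac12$, and Lemma \ref{lem:apriori}(ii) gives $|R-1|\lesssim\delta$ there. Also $P-1\lesssim\delta$ there. Hence the right-hand limit of $u=(P/R)^3-1$ at $z=\frac12$ is $O(\delta)$, and $\delta\lesssim\eps$ is small.

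Lemma \ref{lem:stab} now gives $|u|\lesssim\delta$ on $(\frac12,1)$. As $\omega(\frac34)-\omega(\frac12)\gtrsim1/\delta$, it also gives $|u|\lesssim\delta^2+b\le a+b$ on $[\frac34,1)$.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The last assertion is Lemma \ref{lem:par}(i).

\emph{Upper bound.} Suppose first that $\eps$ is small. In both regions $\Psi^3/z\to3a$ as $z\to0$. Lemmas \ref{lem:stab}, \ref{lem:res} and \ref{lem:late} therefore give $|\log(\Psi/\varphi)|\lesssim\eps$ on $(0,1)$. If $a+b<\sqrt a/2$, then $a,b<\frac14$, so $(a,b)\in G_1$ and $\eps\asymp\sqrt a$. In that case the second bound of Lemma \ref{lem:late} gives \eqref{extra} with $d\asymp\eps$. Lemma \ref{lem:time}(ii) yields $\Err(\Psi)\lesssim\eps$.

If $\eps$ is not small, then $a\asymp1$ and $b\lesssim1$ by Lemma \ref{lem:par}(i), and $h\asymp1-z$. Lemmas \ref{lem:apriori}(iii), \ref{lem:YV} and \ref{lem:Om} show that $\varphi\asymp\Psi\asymp z^{1/3}(1-z)$. Hence
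\[
\frac{z^{1/3}}{1-z}\asymp\tau\asymp\frac{\tilde z^{1/3}}{1-\tilde z}.
\]
It follows that $\tilde z\asymp z$, $1-\tilde z\asymp1-z$, $\tilde y\asymp y$ and $\tilde x\asymp x$. So $\Err(\Psi)\lesssim1\asymp\eps$.

\emph{Lower bound.} Put $\Err=\Err(\Psi)$, which is $O(1)$ by what we have just shown. Lemma \ref{lem:time}(i) gives $|\Psi-\varphi|\lesssim\Err\varphi$. Consequently
\[
|\Psi^3-\varphi^3|\lesssim\Err\,az,\qquad|F(\Psi,z)-F(\varphi,z)|\lesssim\Err\,(L\varphi+\varphi^2)\lesssim\Err\,a .
\]
With $z_1$ from Lemma \ref{lem:res},
\[
\eps az_1\lesssim\int_0^{z_1}\rho\,dz=\tfrac13(\Psi^3-\varphi^3)(z_1)-\int_0^{z_1}\big(F(\Psi,z)-F(\varphi,z)\big)\,dz\lesssim\Err\,az_1 .\qedhere
\]
\end{proof}

\section{Analysis of the Plateau}\label{sec:sf}

When $\eta_0$ is small, \eqref{R} starts out as a slow-fast system in standard form, with layer solution $\theta$. Note that $e^{-\sigma}\le1-\theta\le2e^{-\sigma}$.

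\begin{lem}\label{lem:layer}
Let $\eta_0$ be small and $\Lambda=\log(1/\eta_0)$. Then
\[
\sigma_*=\Lambda-\log(1-\kappa_0)+O(\eta_0\Lambda),
\]
and for $0\le\sigma\le2\Lambda$
\[
\eta=\eta_0(1+O(\eta_0\sigma)),\qquad R=\theta+O(\eta_0),\qquad s=\eta_0\int_0^\sigma\theta^2\,d\sigma_1+O(\eta_0^2\Lambda^2).
\]
\end{lem}
\begin{proof}
Let $0\le\sigma\le2\Lambda$. The estimate for $\eta$ follows from Lemma \ref{lem:apriori}(ii). It implies $s=O(\eta_0\sigma)$, and then $\kappa-\kappa_0=O(\eta_0\sigma)$ by \eqref{logder}. The difference $v=R-\theta$ satisfies $v(0)=0$ and
\[
\frac{dv}{d\sigma}=-\big[1-\kappa_0(2-R-\theta)\big]v+\eta R^3-(\kappa-\kappa_0)(1-R)^2 .
\]
We know that $|1-R|\lesssim e^{-\sigma/2}+\eta_0$. So $\int_0^{2\Lambda}|2-R-\theta|\,d\sigma\lesssim1$, and the inhomogeneous terms are $O(\eta_0)$. Hence $v=O(\eta_0)$, and the formula for $s$ follows from \eqref{R}.

Now $|1-R|\lesssim e^{-\sigma}+\eta_0$, and the equation improves to $dv/d\sigma=-v+\eta_0+O(\eta_0e^{-\sigma}+\eta_0^2\Lambda)$. Thus
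\[
v=\eta_0\big(1+O((1+\sigma)e^{-\sigma}+\eta_0\Lambda)\big).
\]
The function $R-1=v-(1-\theta)$ is therefore negative at $\Lambda-C$ and positive at $\Lambda+C$, for a large absolute constant $C$. So $\sigma_*=\Lambda+O(1)$ and $1-\theta(\sigma_*)=v(\sigma_*)=\eta_0(1+O(\eta_0\Lambda))$. Solving \eqref{theta} for $\sigma_*$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:orbit}]
Put $r=y^{\max}/p=e^{-s_*}$, and suppose first that $\eta_0$ is small. By \eqref{theta},
\[
\int_0^{\sigma_*}\theta^2\,d\sigma=\sigma_*-\int_0^1\frac{(1+q)\,dq}{1-\kappa_0+\kappa_0q}+O(\eta_0).
\]
Lemma \ref{lem:layer} now gives $s_*=\eta_0(\Lambda-K)+O(\eta_0^2\Lambda^2)$, which proves \eqref{ymax}.

The derivative $dz/ds=h\lambda/(a+bh)$ equals $\vartheta$ at $s=0$, and its logarithmic derivative is bounded. Also $y/p=Re^{-s}$. By Lemma \ref{lem:layer} we obtain, for $\sigma\le\sigma_*$,
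\begin{equation}\label{corner}
1-y/p=(1-\theta)+\eta_0\sigma+O(\eta_0),\qquad z=\vartheta\eta_0\sigma+O(\eta_0).
\end{equation}
Put $B=1+\vartheta^2\in[1,5]$. The distance from the corner $(1,0)\in\gamma_0$ to the point $(r,z_*)\in\gamma$ is then $d_*=\sqrt B\,\eta_0\Lambda+O(\eta_0)$.

For the upper bound in \eqref{dH}, consider first $z\ge z_*$. There
\[
0\le(\varphi-h)/p\lesssim\eta h/p\le\eta_0,
\]
because $\eta h$ decreases. The part of $\gamma$ with $z\le z_*$ is within Hausdorff distance $z_*\le d_*$ of the segment $[0,r]\times\{0\}$. All remaining points of $\gamma_0$ lie in $[r,1]\times[0,z_*]$, hence within $d_*$ of $(r,z_*)$. So $d_H\le d_*+O(\eta_0)$.

For the lower bound we estimate the distance from the corner to $\gamma$. It increases for $\sigma\ge\sigma_*$. For $\sigma\le\sigma_*$, we project \eqref{corner} onto the unit vector $(1,\vartheta)/\sqrt B$. This shows that the distance is at least
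\[
B^{-1/2}\big(e^{-\sigma}+B\eta_0\sigma\big)-O(\eta_0)\ge\sqrt B\,\eta_0\Lambda-O(\eta_0),
\]
since the minimum of $e^{-\sigma}+B\eta_0\sigma$ is $B\eta_0(1+\Lambda-\log B)$. This proves \eqref{dH}.

It remains to show that $d_H\asymp1-r\asymp1$ when $\eta_0\gtrsim1$. Clearly $1-r\le d_H\le\sqrt2$. At $z_*$ we have $h=rp$, and
\[
h^3\le3az_*,\qquad z_*(a+bh)=(p-h)(p+h+a)\le p\lambda_0(1-r),\qquad a+bh\ge r(a+bp).
\]
Combining these inequalities gives $\eta_0r^4\le3a(1-r)/(p\lambda_0)\le3(1-r)$. Hence $1-r\gtrsim1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:el}]
\emph{Upper bound.} We may assume that $\mu$ is small. From \eqref{el} we get $d\varsigma/dz=\lambda_0/(\theta h)^2$. Using \eqref{theta} and $hh'=-\eta\lambda$, we find that the residual of $\Psi_\el$ is given by
\[
\frac\rho A=(1-\theta)\,\frac{g(0)-g+(p-h)\theta}g-\frac\lambda g\,\eta\theta^3 .
\]
We have $d\log g/ds=(m\lambda-h)/g\in[-1,2]$ and $h\le g$. So the first fraction is $O(e^{2s}-1)$. Since $\eta\lambda$ decreases, $ds/d\varsigma=\theta^2\eta\lambda/\lambda_0\le\eta_0$. Therefore
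\[
|\rho|/A\lesssim e^{-\varsigma}\big(e^{2\eta_0\varsigma}-1\big)+\eta\lesssim\mu .
\]
As $z\to0$ we have $\Psi_\el\to0$ and $\rho\to0$, so $\Psi_\el^3/z\to3a$. Lemma \ref{lem:stab} gives $|\log(\Psi_\el/\varphi)|\lesssim\mu$ on $(0,1)$.

Suppose that $a+b<\sqrt a/2$ and $z\ge\frac34$. Then $\varsigma\ge\lambda_0z/p^2\gtrsim a^{-1/2}$, and $\sigma\gtrsim1/\delta\ge a^{-1/2}$ by \eqref{middle}. Lemma \ref{lem:apriori}(ii) gives
\[
|\log(\Psi_\el/\varphi)|=|\log(\theta(\varsigma)/R)|\lesssim a+\eta .
\]
Since $\mu\gtrsim\sqrt a+a/(a+b)$, condition \eqref{extra} holds with $d\asymp\mu$. In either case Lemma \ref{lem:time}(ii) yields $\Err(\Psi_\el)\lesssim\mu$.

\emph{Lower bound.} Since $\Psi_\el\le h$, Lemma \ref{lem:time}(i) reduces the claim to $\sup R-1\gtrsim\min\{1,\mu\}$. For $\sigma\ge\sigma_*$ we have $d(R-1)/d\sigma\ge-C(R-1)+\eta$ with an absolute constant $C$. Integrating over a unit interval and using \eqref{temp}, we obtain
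\[
R-1\gtrsim\hat\eta\qquad\text{for }\sigma\ge\sigma_*+1 .
\]
If $\eta_0$ is small, then $\eta\asymp\eta_0$ on $[0,\sigma_*+1]$ by Lemma \ref{lem:layer}. So the supremum of $\hat\eta$ over $\sigma\ge\sigma_*+1$ is comparable to $\min\{1,\mu\}$, as required.

If $\eta_0\gtrsim1$, then $\hat\eta\gtrsim1/(1+\sigma)$ by \eqref{temp}. For $2\le\sigma\le\sigma_*$ we have $\frac12\le R\le1$, and hence $dR/d\sigma\ge\eta/8\gtrsim1/(1+\sigma)$. This forces $\sigma_*\lesssim1$. Thus $\hat\eta(\sigma_*+1)\gtrsim1$, which completes the proof.
\end{proof}

\section{Summary and Outlook}

Three explicit numbers describe the Robertson problem on its whole parameter space. The number $\eps$ is the order of the uniform relative error of the profile approximation, and it vanishes in every singular limit. The number $\eta_0$ decides whether the orbit approaches the union of a fast fibre and the nullcline; the distance is then of order $\eta_0\log(1/\eta_0)$. The number $\mu$ decides whether the elementary formula keeps its relative accuracy up to $\tau=\infty$.

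The lower bounds concern the approximations defined here and do not exclude better ones of higher order. The constants are absolute, but we have not computed them, so the theorems are not numerical enclosures for a given set of rates. As in the main theorem of \cite{BS}, the initial state is pure $X$. Other initial states would add parameters to the initial layer.

The uniformity rests on two properties of \eqref{R}: the function $1/\eta$ is Lipschitz in the fast time, and the orbit is contracting outside a set of times of bounded measure. It would be interesting to know which larger reaction networks share these properties.

\end{document}
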